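# Covariance change point localization beyond the operator norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Yu and Rinaldo showed that covariance changes of operator norm $\kappa$ and spacing $\Delta$, in a sub-Gaussian sequence in $\mathbb R^p$, can be localized with error $\kappa^{-2}\log n$ when $\Delta\kappa^2\gtrsim p\log n$. In the same model we obtain error $\kappa^{-2}$ per change point under the sharp condition $\Delta\kappa^2\gtrsim p+\log(n/\Delta)$. We also prove that localization remains possible when the operator norm in their condition is replaced by the Frobenius norm, which weakens it by a factor of up to $p$. For Gaussian data we determine the minimax rate as a function of the whole spectrum of the jump. It can be $p$ times smaller than $\kappa^{-2}$. The estimators are adaptive and run in polynomial time. The lower bounds match up to constant factors in the spacing and in the error.

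## 1. Setting and known results

Let $X_1,\dots,X_n\in\mathbb R^p$ be independent and centered, with covariances $\Sigma_i$. The change points $\eta_1<\dots<\eta_K$ are the indices $\eta$ with $\Sigma_\eta\ne\Sigma_{\eta+1}$. We allow $K=0$. Put $\eta_0=0$, $\eta_{K+1}=n$ and
$$D_k=\Sigma_{\eta_k+1}-\Sigma_{\eta_k},\qquad \Delta_k=\min(\eta_k-\eta_{k-1},\,\eta_{k+1}-\eta_k),\qquad Z_i=X_iX_i^\top-\Sigma_i .$$

The operator, Frobenius and nuclear norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$, and $\langle A,B\rangle=\operatorname{tr}(A^\top B)$. For a symmetric matrix $D$ we write $\kappa=\|D\|$, $F=\|D\|_F$, and $\lambda_j$ for its eigenvalues. The norms of $D_k$ are $\kappa_k$ and $F_k$. All constants are positive and absolute. Unnumbered constants $c,C$ may change from line to line.

We consider two models.

**(S)** $\mathbb E\exp((v^\top X_i)^2)\le2$ for all $i$ and all unit vectors $v$.

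**(Q)** (S) holds, and $\mathbb E e^{s\langle A,Z_i\rangle}\le e^{s^2\|A\|_F^2}$ for all $i$, all symmetric $A$ and all $s$ with $|s|\,\|A\|\le1$.

Model (S) is that of Wang, Yu and Rinaldo [1], after dividing the data by a constant multiple of their sub-Gaussian bound $B$. It implies $\|\Sigma_i\|\le1$ and $\kappa_k\le1$. Model (Q) contains all Gaussian laws with $\|\Sigma_i\|\le1/4$. After rescaling, it also contains linear images of vectors with independent sub-Gaussian coordinates, by the Hanson–Wright inequality [2].

The best previous results we know for unstructured jumps are as follows. Here $\delta$ is the failure probability, and $\Delta,\kappa$ denote minima over $k$.

| Source | Signal condition | Localization error |
|---|---|---|
| Wang, Yu, Rinaldo [1] | $\Delta\kappa^2\gtrsim p\log n$ | $\kappa^{-2}\log n$ |
| Pilliat, Carpentier, Verzelen [3] | $\Delta_k\kappa_k^2\gtrsim p+\log\frac n{\delta\Delta_k}$ | $\kappa_k^{-2}(p+\text{logarithmic terms})$ |
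| Luo et al. [4] | $\Delta\kappa^2\gg p(p+\log n)$, and an eigengap | $O_P(\kappa_k^{-2})$ |

The condition of [3] is optimal when only the operator norm of the jump is specified. The localization lower bounds in [1, 4] have order $\kappa^{-2}$.

For the Frobenius norm, Cai and Ma [5] found the Gaussian testing threshold $nF^2\asymp p$. Cui et al. [6] proved consistency, without a rate, for a single change under a condition of this type and cumulant assumptions. Sharp multiple change point rates for univariate means are due to Verzelen et al. [7].

## 2. Results

For symmetric $D$ and $h>0$ define
$$I_S(D,h)=\begin{cases}\kappa^2,& h\kappa^2\ge p,\\ F^2/p,& h\kappa^2<p,\end{cases}$$
$$I_Q(D,h)=\frac{(\operatorname{tr}D)^2}{p}+\sum_{j:\,h\lambda_j^2\ge p}\lambda_j^2+\min\Big(F^2,\frac{hF^4}{p^2}\Big).$$
Both are nondecreasing in $h$. Write $I$ for $I_S$ in model (S) and for $I_Q$ in model (Q).

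**Theorem 1.** There are constants $c_0,c,C$ such that the following holds. For either model and any $\delta\in(0,1/2)$, consider the estimator of Section 3, which depends only on the model and on $\delta$. Put $I_k=I(D_k,c_0\Delta_k)$ and suppose that
$$\Delta_k\min(1,I_k)\ge C\log\frac n{\delta\Delta_k}\qquad(1\le k\le K).\tag{1}$$
Then there is an event $E$ with $\mathbb P(E)\ge1-\delta$ on which $\hat K=K$, and
$$\mathbb P\big(E\cap\{|\hat\eta_k-\eta_k|\ge t\}\big)\le Ce^{-ctI_k}\qquad(1\le k\le K,\ t>0).\tag{2}$$
In particular, with probability at least $1-2\delta$, we have $\hat K=K$ and $|\hat\eta_k-\eta_k|\le C\log(K/\delta)/I_k$ for all $k$.

For the lower bounds, fix a symmetric $D\ne0$ and an integer $\Delta\ge1$. In both of the following classes we require $\Delta_k\ge\Delta$ for every $k$.

- $\mathcal P_S$ consists of the laws satisfying (S) whose jumps all have the same operator norm and the same Frobenius norm as $D$.
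- $\mathcal P_Q$ consists of the Gaussian laws with $\|\Sigma_i\|\le1/4$ whose jumps all have the spectrum of $D$ or of $-D$.

**Theorem 2.** There are constants $C_0,c,C$ such that the following holds for either class $\mathcal P$, with the corresponding $I$. Suppose $\|D\|\le c$, and put $I^*=I(D,C_0\Delta)$.

(a) If $n\ge3\Delta$ and $\Delta I^*\le c\log(n/\Delta)$, every estimator has $\sup_{\mathcal P}\mathbb P(\hat K\ne K)\ge0.45$.

(b) Let $K\ge2$ be even, let $n\ge2K\Delta$, and let $1\le t\le\Delta/2$ be an integer. Over the laws in $\mathcal P$ with exactly $K$ changes, every estimator has
$$\sup\mathbb P\Big(\max_k|\hat\eta_k-\eta_k|\ge t\Big)\ge1-\exp\Big(-\frac K8e^{-CtI^*}\Big).$$

Thus one number governs both problems. The detection threshold is $\Delta I\asymp\log(n/\Delta)$, the error at one change point is $1/I$, and the largest error is $(\log K)/I$.

### What is new

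1. **The optimal error under the optimal operator norm condition.** In model (S), the condition $\Delta_k\kappa_k^2\ge C(p+\log\frac n{\delta\Delta_k})$ gives $I_k=\kappa_k^2$ and implies (1). This removes the factors $\log n$ in [1], the factor $p$ in the error of [3], and the extra factor $p$ and the eigengap in the condition of [4]. Unlike [1], we need no second sample and no knowledge of $\kappa$ or $\Delta$.

2. **A polynomially weaker condition in the same model.** Since $I_S\ge F^2/p$, the condition $\Delta_kF_k^2\ge Cp\log\frac n{\delta\Delta_k}$ also suffices, with error $O(p/F_k^2)$ per change point. When $F_k^2\asymp p$, the dimension may be arbitrarily larger than $n$.

3. **The rate for every spectrum.** In model (Q) the rate combines the trace, the eigenvalues above $\sqrt{p/\Delta}$, and the Frobenius norm. Theorem 2 shows that nothing else in the spectrum helps. It also shows that the gain over $I_S$ is impossible under sub-Gaussianity alone.

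For example, let the jumps have trace zero and $r$ nonzero eigenvalues $\pm\kappa$. Take $n/\Delta$ bounded, $\delta$ fixed and $\Delta$ large. The optimal errors have the following orders.

| Regime | Model (S) | Model (Q) |
|---|---|---|
| $\Delta\kappa^2\ge Cp$ | $1/\kappa^2$ | $1/(r\kappa^2)$ |
| $Cp/r\le\Delta\kappa^2\le cp$ | $p/(r\kappa^2)$ | $p^2/(\Delta r^2\kappa^4)$ |
| $\Delta\kappa^2\le cp/r$ | undetectable | undetectable |

**Scope.** The two theorems evaluate $I$ at $c_0\Delta$ and $C_0\Delta$, so the transitions are located only up to constants. When $I_k>1$, which can happen only in model (Q), condition (1) reads $\Delta_k\gtrsim\log\frac n{\delta\Delta_k}$, and we do not claim that this is necessary. We do not treat undetectable nuisance changes, which [3] allows, or temporal dependence, which [4] allows.

## 3. The estimator

The construction uses independent projections [1, 8], narrowest-first selection on a multiscale grid [3, 9], and local refitting [7]. The cross-sample statistic $\langle\hat D,S_+-S_-\rangle$ below is of the type studied in [10]. The constants $C_1,C_4,C_5$ are fixed in the proofs.

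**Frames.** Put $x_h=\log(C_5n^2/(\delta h^2))$. A *frame* is a pair $(m,h)$ with
$$h\in\{1,2,4,\dots\},\qquad m\in h\mathbb Z,\qquad 3h\le m\le n-3h,\qquad h\ge x_h.$$
Its *span* is the open interval $(m-3h,m+3h)$. Let $S(a,b]$ be the average of $X_iX_i^\top$ over $a<i\le b$. The two *inner blocks* give
$$\hat D=S(m+h,m+2h]-S(m-2h,m-h].$$
The two *outer blocks* give
$$S_-=S(m-3h,m-2h],\qquad S_+=S(m+2h,m+3h].$$
The central indices $(m-h,m+h]$ are reserved for localization.

**Candidates.** A candidate is a symmetric matrix $A$, computed from $\hat D$, together with a function $g$ called its gauge. The *standard gauge* is
$$g(\mu)=\min\Big(\frac{|\mu|}{\|A\|_F},\sqrt{\frac{|\mu|}{\|A\|}}\Big),\qquad\text{with } g\equiv0\text{ if }A=0.$$

- Model (S) has two candidates. The first is $vv^\top$ with the standard gauge, where $v$ is a unit vector maximizing $|v^\top\hat Dv|$. The second is $\hat D$ with the gauge $g(\mu)=\sqrt{|\mu|/p}$.
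- Model (Q) has three candidates, all with the standard gauge: $\mathrm{Id}$, $\hat D$ and $\hat D_\theta$. Here $\theta=C_1\sqrt{p/h}$, and $\hat D_\theta$ is obtained by replacing each eigenvalue $\lambda$ of $\hat D$ by $\operatorname{sign}(\lambda)(|\lambda|-\theta)_+$.

Every gauge is even, vanishes at $0$, and is concave and nondecreasing on $[0,\infty)$. Hence it is subadditive, and $g(\mu/a)\ge g(\mu)/a$ for $a\ge1$.

The *score* of a candidate is $g(\langle A,S_+-S_-\rangle)$. A frame is *active* if some score exceeds $2C_4\sqrt{x_h/h}$.

**Stage 1.** Scan the active frames in order of increasing $h$. Keep a frame if its span is disjoint from all spans already kept. Let $\tilde\eta_1<\dots<\tilde\eta_{\hat K}$ be the centers $m$ of the kept frames, and put $\tilde\eta_0=0$, $\tilde\eta_{\hat K+1}=n$.

**Stage 2.** For each $k$ let $\tilde\Delta_k=\min(\tilde\eta_k-\tilde\eta_{k-1},\tilde\eta_{k+1}-\tilde\eta_k)$. Let $h$ be the power of two in $(\tilde\Delta_k/16,\tilde\Delta_k/8]$, and let $m$ be a multiple of $h$ nearest to $\tilde\eta_k$. If $(m,h)$ is not a frame, output $\tilde\eta_k$. Otherwise take a candidate $A$ of highest score, put $\varepsilon=\operatorname{sign}\langle A,S_+-S_-\rangle$, and output
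$$\hat\eta_k\in\operatorname*{arg\,min}_{m-h\le u\le m+h}\ \sum_{i=m-h+1}^uY_i,\qquad Y_i=\varepsilon\Big\langle A,\ X_iX_i^\top-\frac{S_++S_-}2\Big\rangle .$$

There are at most $2n$ frames, and each needs one $p\times p$ eigendecomposition.

## 4. Estimates for one frame

For distinct indices $i_1,\dots,i_t$ put
$$R(A)=\frac1t\max_{u\le t}\Big|\sum_{l\le u}\langle A,Z_{i_l}\rangle\Big|.$$
Under (S), the spectral decomposition of $A$ and the triangle inequality give
$$\|\langle A,Z_i\rangle\|_{\psi_1}\le C\|A\|_*.\tag{3}$$
We use Bernstein's inequality in maximal form, which follows by applying Doob's inequality to the exponential of the partial sums. For deterministic symmetric $A$ and $y>0$, it gives, with probability at least $1-2e^{-y}$,
$$R(A)\le\begin{cases}C\|A\|_*\big(\sqrt{y/t}+y/t\big)&\text{under (S)},\\ 2\|A\|_F\sqrt{y/t}+\|A\|\,y/t&\text{under (Q)}.\end{cases}\tag{4}$$
The same holds if deterministic signs are attached to the $Z_i$.

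Fix a frame. In this section $D=\mathbb E\hat D$ and $W=\hat D-D$. Thus $\|D\|\le1$, and $W=h^{-1}\sum\pm Z_j$, summed over the $2h$ inner indices. Let
$$G=\{\|W\|_*\le5p\}.$$
We have $\|Z_j\|_*\le|X_j|^2+p$, and Jensen's inequality gives $\mathbb Ee^{|X_j|^2/p}\le2$. Therefore $\mathbb P(G^c)\le4^he^{-3h}\le e^{-h}$.

The first lemma is what makes the Frobenius condition sufficient under (S) alone. Applying (4) conditionally on $W$ would lose a polynomial factor.

**Lemma 3.** Assume (S). For any $t\le2h$ distinct indices outside the inner blocks and any $y>0$,
$$\mathbb P\big(G\cap\{R(W)>Cpy/t\}\big)\le4e^{-y}.$$

*Proof.* For each such index $i$, put $\xi_i=\langle W,Z_i\rangle$ and $r_i=\mathbb E[\xi_i^4\mid W]^{1/4}$.

Integrating (4) gives $\|\langle A,W\rangle\|_{L^\ell}\le C\|A\|_*\sqrt{\ell/h}$ for deterministic $A$ and $4\le\ell\le h$. Since $W$ and $Z_i$ are independent, Minkowski's integral inequality gives, for such $\ell$,
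$$\|r_i\|_{L^\ell}\le\Big\|\,\|\langle W,Z_i\rangle\|_{L^\ell(W)}\Big\|_{L^4(Z_i)}\le C\sqrt{\ell/h}\,\big\|\,\|Z_i\|_*\big\|_{L^4}\le Cp\sqrt{\ell/h}.$$
On $G$ we have $r_i\le Cp$ by (3). Hence $\|r_i\mathbf 1_G\|_{L^\ell}\le Cp\sqrt{\ell/h}$ for every $\ell\ge4$, including $\ell>h$. It follows that
$$\mathbb E\big[\mathbf 1_G\exp(chr_i^2/p^2)\big]\le2.\tag{5}$$

Next use $e^z\le1+z+z^2e^{|z|}/2$, Cauchy–Schwarz and (3). On $G$, for $|s|\le c/p$,
$$\mathbb E[e^{s\xi_i}\mid W]\le1+\tfrac12s^2r_i^2\,\mathbb E[e^{2|s\xi_i|}\mid W]^{1/2}\le e^{s^2r_i^2}.$$
Given $W$, the $\xi_i$ are independent and centered. Take $s=c'/p$ with $c'$ small. Doob's inequality, convexity and (5) yield
$$\mathbb P\big(G\cap\{tR(W)>y/s\}\big)\le2e^{-y}\,\mathbb E\big[\mathbf 1_Ge^{s^2\sum_lr_{i_l}^2}\big]\le\frac{2e^{-y}}t\sum_l\mathbb E\big[\mathbf 1_Ge^{2hs^2r_{i_l}^2}\big]\le4e^{-y}.\qquad\square$$

Put $b(D)=F/(200\sqrt p)$ in model (S), and $b(D)=0$ in model (Q).

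**Lemma 4 (noise).** There is a constant $C_4$ such that, for each candidate $(A,g)$, any $t\le2h$ distinct indices outside the inner blocks, and any $y>0$,
$$\mathbb P\Big(G\cap\big\{g(R(A))>b(D)+C_4\sqrt{y/t}\big\}\Big)\le6e^{-y}.$$

*Proof.* For a candidate with the standard gauge, condition on $\hat D$ and apply (4). In model (S), note that all three norms of $vv^\top$ equal $1$. We get $R(A)\le C(\|A\|_F\sqrt{y/t}+\|A\|y/t)$, and subadditivity gives $g(R(A))\le C\sqrt{y/t}$.

The remaining candidate is $A=D+W$ in model (S). We have $\|D\|_*\le\sqrt pF\le p$. By (4) and Lemma 3, on $G$ outside an event of probability $6e^{-y}$,
$$R(A)\le CF\sqrt{py/t}+Cpy/t\le(F/200)^2+C'py/t.$$
Divide by $p$ and take square roots. $\square$

**Lemma 5.** Let $1\le x\le h$. With probability at least $1-Ce^{-x}$ the following hold.

(a) $\|W\|\le C\big(\sqrt{(p+x)/h}+(p+x)/h\big)$.

(b) Under (Q), if $p\le h$, then $W=W_1+W_2$ with $W_1,W_2$ symmetric, $\|W_1\|\le C_1\sqrt{p/h}$ and $\|W_2\|_F\le C\sqrt{x/h}$.

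*Proof.* (a) Take a $1/4$-net of the unit sphere of size at most $9^p$. Then $\|W\|\le2\max_v|v^\top Wv|$ over the net. Apply (4) with $y=x+p\log9$.

(b) If $x\le p$, take $W_2=0$ and use (a). Otherwise let $r=\min(p,\lceil x/p\rceil)$, so that $rp\le2x$. Let $W_2$ be the part of $W$ belonging to its $r$ eigenvalues of largest modulus. Then
$$\|W_2\|_F=\sup\{\langle A,W\rangle:\operatorname{rank}A\le r,\ \|A\|_F=1\}.$$
This set of matrices has a $1/4$-net in Frobenius norm of size at most $36^{(2p+1)r}\le e^{Cx}$ [11, Lemma 3.1]. A matrix of rank at most $2r$ and Frobenius norm at most $1/4$ is a sum of two matrices of rank at most $r$ and Frobenius norm at most $1/4$. So the supremum is at most twice the maximum over the net.

Apply (4), with $y=Cx$, to the symmetric parts of the net points. Since $x\le h$, this gives $\|W_2\|_F\le C\sqrt{x/h}$. If $r=p$, then $W_1=W-W_2=0$. Otherwise $r\ge x/p$, and $\|W_1\|\le\|W_2\|_F/\sqrt r\le C\sqrt{p/h}$. $\square$

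**Lemma 6 (signal).** There are constants $c_1$ and $C_2\ge1$, with $c_1=1/2$ in model (S), such that the following holds for every sufficiently large constant $C_3$. Put $J=I(D,h/C_2)$. If $x\ge1$ and $h\min(1,J)\ge C_3x$, then with probability at least $1-Ce^{-x}$ some candidate satisfies
$$g(\langle A,D\rangle)\ge c_1\sqrt J.$$

*Proof.* Work on the event of Lemma 5, intersected with the event that (4) holds for $\langle D,W\rangle$ with $y=x$.

*Model (S), case $h\kappa^2\ge C_2p$.* Here $J=\kappa^2$ and $(p+x)/h\le\kappa^2(C_2^{-1}+C_3^{-1})$. For large $C_2,C_3$ this gives $\|W\|\le\kappa/4$. Hence
$$g(v^\top Dv)=|v^\top Dv|\ge\|\hat D\|-\|W\|\ge\kappa/2.$$

*Model (S), case $h\kappa^2<C_2p$.* Here $J=F^2/p$, and $|\langle D,W\rangle|\le C\sqrt pF\sqrt{x/h}\le F^2/2$. So $\langle\hat D,D\rangle\ge F^2/2$, and the candidate $\hat D$ has $g(\langle\hat D,D\rangle)^2\ge J/2$.

*Model (Q).* One of the three terms of $J$ is at least $J/3$. We treat them in turn.

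*The trace term.* Since $|\operatorname{tr}D|\le p$, the candidate $\mathrm{Id}$ has $g(\operatorname{tr}D)^2=(\operatorname{tr}D)^2/p$.

*The large eigenvalues.* Let $L^2=\sum_{h\lambda_j^2\ge C_2p}\lambda_j^2$, and suppose $L^2\ge J/3$. The sum is nonempty, so $p\le h$ and Lemma 5(b) applies. It gives $\|W_1\|\le\theta$ and, for large $C_3$, $\|W_2\|_F\le L/6$. Take $C_2\ge16C_1^2$, so that each eigenvalue in the sum has modulus at least $4\theta$.

For $A=\hat D_\theta$, write
$$A-W_2=D-M,\qquad M=\hat D-A-W_1,\qquad\|M\|\le2\theta.$$
The diagonal entries in an eigenbasis of $D$ show that $\|D-M\|_F\ge L/2$. Thus $\|A\|_F\ge L/3\ge2\|W_2\|_F$. Since $\langle A,\hat D\rangle=\|A\|_F^2+\theta\|A\|_*$,
$$\langle A,D\rangle\ge\|A\|_F^2+(\theta-\|W_1\|)\|A\|_*-\|A\|_F\|W_2\|_F\ge\tfrac12\|A\|_F^2.$$
Also $\|A\|\le1+\|W\|\le C$. Therefore $g(\langle A,D\rangle)^2\ge c\|A\|_F^2\ge cL^2/9$.

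*The Frobenius term.* If this term is at least $J/3$, then $x/h\le3F^2/C_3$. Hence $|\langle D,W\rangle|\le C(F\sqrt{x/h}+x/h)\le F^2/2$, and $\langle\hat D,D\rangle\ge F^2/2$. Moreover
$$\|\hat D\|\le C(1+p/h),\qquad\|\hat D\|_F^2\le C(F^2+p^2/h).$$
The first bound follows from Lemma 5(a). For $p\le h$, the second follows from Lemma 5(b). For $p>h$, it follows from the first bound and $\operatorname{rank}\hat D\le2h$. Using $F^2\le p$, the candidate $\hat D$ satisfies
$$g(\langle\hat D,D\rangle)^2\ge c\min\Big(F^2,\frac{hF^4}{p^2},\frac{hF^2}p\Big)=c\min\Big(F^2,\frac{hF^4}{p^2}\Big).\qquad\square$$

## 5. Proof of Theorem 1

**The event $E$.** Let $E$ be the event that the following hold for every frame, with $D=\mathbb E\hat D$:

- $G$ occurs;
- every candidate satisfies $g(\langle A,S_\pm-\mathbb ES_\pm\rangle)\le b(D)+C_4\sqrt{x_h/h}$ for both signs;
- the conclusion of Lemma 6 holds, if its hypothesis holds with $x=x_h$.

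By Lemmas 4 and 6 and $h\ge x_h$, one frame fails with probability at most $C_5e^{-x_h}$ for a constant $C_5\ge1$. This fixes $C_5$. There are at most $n/h$ frames of scale $h$, so $\mathbb P(E^c)\le\delta\sum_hh/n\le\delta$.

If a span contains no change point, then $D=0$ and $\mathbb ES_+=\mathbb ES_-$. On $E$ such a frame is inactive.

**Good frames.** Call a pair $(m,h)$, with $h$ a power of two and $m\in h\mathbb Z$, *good for $k$* if
$$\Delta_k/400\le h\le\Delta_k/4,\qquad|m-\eta_k|\le h.$$
Its span lies in $(\eta_{k-1},\eta_{k+1})$, and $\mathbb E\hat D=\mathbb E(S_+-S_-)=D_k$.

Set $c_0=1/(400C_2)$, so that $J=I(D_k,h/C_2)\ge I_k$. We also have $x_h\le C\log\frac n{\delta\Delta_k}$. With a large enough constant in (1), it follows that $h\min(1,J)\ge C_3x_h$. So a good pair is a frame, and Lemma 6 applies to it.

Put $\alpha=c_1\sqrt J$. Since $I_S\ge F^2/p$, we have $b(D_k)\le\alpha/100$. Fix $C_3$ large enough that also $C_4\sqrt{x_h/h}\le\alpha/100$. On $E$, every candidate then satisfies
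$$g(\langle A,S_\pm-\mathbb ES_\pm\rangle)\le\alpha/50.$$
By subadditivity, each score is within $\alpha/25$ of $g(\langle A,D_k\rangle)$. The best score is therefore at least $24\alpha/25$, and the frame is active.

For a candidate of highest score, put $\mu=\langle A,D_k\rangle$. Then
$$g(\mu)\ge\alpha/2,\qquad|\langle A,S_\pm-\mathbb ES_\pm\rangle|<|\mu|/4.\tag{6}$$
The second inequality holds because $g(\mu/4)\ge\alpha/8>\alpha/50$.

**Stage 1.** Work on $E$. The kept spans are disjoint and each contains a change point, so $\hat K\le K$.

For each $k$, choose a good frame with $h\le\Delta_k/200$. It is active, so its span meets the span of a kept frame of scale at most $h$, possibly itself. That kept span lies within distance $10h\le\Delta_k/20$ of $\eta_k$. It therefore contains $\eta_k$ and no other change point. Hence $\hat K=K$ and
$$|\tilde\eta_k-\eta_k|\le3h\le\Delta_k/60.$$

**Stage 2.** It follows that $\frac{29}{30}\Delta_k\le\tilde\Delta_k\le\frac{31}{30}\Delta_k$. The pair selected for $k$ thus satisfies
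$$\Delta_k/17\le h\le\Delta_k/7,\qquad|m-\eta_k|\le h/2+\Delta_k/60<h.$$
At most four deterministic pairs satisfy these inequalities, and all are good. Each has at most three candidates. By a union bound, it suffices to prove (2) on the event that one fixed frame and one fixed candidate type are selected. We may assume that $t$ is a positive integer.

By (6), $\varepsilon=\operatorname{sign}\mu$. For central indices $i$, the quantity $Y_i-\varepsilon\langle A,Z_i\rangle$ is at least $|\mu|/4$ when $i>\eta_k$, and at most $-|\mu|/4$ when $i\le\eta_k$.

Suppose $\hat\eta_k=\eta_k+u$ with $u\ge t$. Minimality gives $\sum_{i=\eta_k+1}^{\eta_k+u}Y_i\le0$, so
$$\Big|\sum_{i=\eta_k+1}^{\eta_k+u}\langle A,Z_i\rangle\Big|\ge u|\mu|/4.$$
Choose $j\ge0$ with $2^jt\le u<2^{j+1}t$, and let $T_j=\min(2^{j+1}t,\,m+h-\eta_k)$. Then $u\le T_j\le\min(2u,2h)$. For the indices $\eta_k+1,\dots,\eta_k+T_j$ we obtain $R(A)\ge|\mu|/8$. Hence
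$$g(R(A))\ge\alpha/16>b(D_k)+\alpha/20.$$
For each $j$ these indices are deterministic and lie outside the inner blocks. By Lemma 4, the last inequality occurs together with $G$ with probability at most $6e^{-cT_j\alpha^2}\le6e^{-c'2^jtI_k}$.

Sum over $j$. The sum is at most $Ce^{-c'tI_k}$ when $tI_k\ge1$, and (2) is trivial when $tI_k<1$. The case $\hat\eta_k\le\eta_k-t$ is identical, with the indices $\eta_k,\eta_k-1,\dots$. This proves (2). The last assertion of the theorem follows by a union bound over $k$. $\square$

## 6. A spherical integral

The Gaussian lower bound rests on the next estimate. It covers $N<q$, which is needed when the spacing is smaller than the dimension.

**Lemma 7.** Let $\Lambda$ be a symmetric $q\times q$ matrix, and put $a=\|\Lambda\|$, $\tau=\operatorname{tr}\Lambda$, $\Phi=\|\Lambda\|_F$. Let $U$ be Haar distributed on $SO(q)$ and let $V=U\Lambda U^\top$. If $N\ge1$, $a\le c$ and $Na^2\le cq$, then
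$$\log\mathbb E\det(\mathrm{Id}-\Lambda V)^{-N/2}\le C\Big(\frac{N\tau^2}q+\frac{N^2\Phi^4}{q^2}\Big).$$

*Proof.* Haar measure on $SO(q)$, with the Frobenius metric, satisfies the log-Sobolev inequality
$$\operatorname{Ent}(\varphi^2)\le2\rho\,\mathbb E|\nabla\varphi|^2,\qquad\rho=C/q.$$
For $q\ge3$ see [12, Chapter 5]. For $q=2$ this is the inequality on the circle, and $q=1$ is trivial.

We use two consequences. The first is due to Bobkov and Götze [13]: for smooth $f$,
$$\mathbb Ee^{f-\mathbb Ef}\le\mathbb Ee^{\rho|\nabla f|^2}.\tag{7}$$
Indeed, let $\beta$ be the logarithm of the right side. The log-Sobolev inequality and the variational formula for entropy give
$$\operatorname{Ent}(e^{sf})\le\tfrac{s^2}2\,\mathbb E[\rho|\nabla f|^2e^{sf}]\le\tfrac{s^2}2\big(\operatorname{Ent}(e^{sf})+\beta\,\mathbb Ee^{sf}\big).$$
For $0<s\le1$ this yields $\frac d{ds}\big(s^{-1}\log\mathbb Ee^{sf}\big)\le\beta$, and integration gives (7).

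The second is that, for smooth $\psi\ge0$ with $|\nabla\psi|^2\le L\psi$,
$$\log\mathbb Ee^{s\psi}\le2s\,\mathbb E\psi\qquad\text{when }0\le s\le1/(2\rho L).\tag{8}$$
This holds because (7) and Jensen's inequality give $\mathbb Ee^{s\psi}\le e^{s\mathbb E\psi}(\mathbb Ee^{s\psi})^{1/2}$.

*Fluctuations.* Let $f=-\log\det(\mathrm{Id}-\Lambda V)$ and $\psi=\|\Lambda V\|_F^2$. Since $\mathbb EV^2=(\Phi^2/q)\mathrm{Id}$, we have $\mathbb E\psi=\Phi^4/q$.

A unit tangent vector at $U$ has the form $HU$, with $H$ antisymmetric and $\|H\|_F=1$. In this direction $\dot V=HV-VH$, so $\|\dot V\|_F\le2a$. Also
$$\dot f=\operatorname{tr}\big(H(V\Gamma-\Gamma V)\big),\qquad\Gamma=(\mathrm{Id}-\Lambda V)^{-1}\Lambda=\Lambda(\mathrm{Id}-V\Lambda)^{-1}.$$
Both inverses have norm at most $2$. Hence $|\nabla f|^2\le16\psi$. Similarly, $\dot\psi=2\langle\Lambda V,\Lambda\dot V\rangle$ gives $|\nabla\psi|^2\le16a^4\psi$.

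The assumption $Na^2\le cq$ permits $s=4\rho N^2$ in (8). Together with (7), this gives
$$\log\mathbb Ee^{\frac N2(f-\mathbb Ef)}\le\log\mathbb Ee^{4\rho N^2\psi}\le CN^2\Phi^4/q^2.\tag{9}$$

*The mean.* Put $w=V_{11}$. For every symmetric $A$ with $\|A\|<1$,
$$\mathbb E\det(\mathrm{Id}-AV)^{-1/2}=\mathbb E\det(\mathrm{Id}-wA)^{-1/2}.\tag{10}$$
To see this for positive definite $A$, take an independent $z\sim N(0,A)$. The two sides are $\mathbb Ee^{z^\top Vz/2}$ and $\mathbb Ee^{w|z|^2/2}$. They agree because, for fixed $z$, the variable $z^\top Vz$ has the law of $w|z|^2$. Both sides of (10) are real analytic on the connected set $\{\|A\|<1\}$, so the identity extends to all of it.

We have $|w|\le a$ and $|\nabla w|\le2a$. The moments of a uniform unit vector give
$$\mathbb Ew=\frac\tau q,\qquad\mathbb Ew^2=\frac{\tau^2+2\Phi^2}{q(q+2)}.$$
Apply, in order, Jensen's inequality, (10) with $A=\Lambda$, the bound $-\log(1-u)\le u+u^2$ for $|u|\le1/2$, and Cauchy–Schwarz:
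$$\mathbb Ef\le2\log\mathbb Ee^{f/2}\le2\log\mathbb Ee^{(\tau w+\Phi^2w^2)/2}\le\log\mathbb Ee^{\tau w}+\log\mathbb Ee^{\Phi^2w^2}.$$
By (7), the first term is at most $\tau^2/q+4\rho a^2\tau^2$. For the second, apply (8) to $w^2$ with $L=16a^2$ and $s=\Phi^2\le qa^2$, which is allowed for small $a$. It gives the bound $2\Phi^2\mathbb Ew^2$. Since $\Phi^2\le q$,
$$\mathbb Ef\le C\tau^2/q+4\Phi^4/q^2.$$
Combine this with (9), using $N\le N^2$. $\square$

## 7. Proof of Theorem 2

Consider a centered law $P$ on $\mathbb R^p$ and a random centered law $Q_\omega$. Put $M_N=\mathbb E_\omega Q_\omega^{\otimes N}$. Say that the pair has *cost $\gamma$* if
$$\log\big(1+\chi^2(M_N\,\|\,P^{\otimes N})\big)\le N\gamma\qquad(1\le N\le2\Delta).$$
Call the pair *admissible* if the laws $P$ and $Q_\omega$, and the jump between them, satisfy the requirements of the class for every $\omega$.

### Step 1. Each class has an admissible pair of cost $CI^*$

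*The class $\mathcal P_Q$.* Take $D$ diagonal, $P=N(0,\mathrm{Id}/16)$ and $Q_U=N(0,\mathrm{Id}/16+UDU^\top)$. For small $\|D\|$, these covariances are positive definite and have norm at most $1/8$.

Let $\mathcal L_A$ be the likelihood ratio of $N(0,\mathrm{Id}+A)$ to $N(0,\mathrm{Id})$. For $\|A\|,\|A'\|\le1/2$, a Gaussian integral gives the standard formula
$$\mathbb E_{N(0,\mathrm{Id})}[\mathcal L_A\mathcal L_{A'}]=\det(\mathrm{Id}-AA')^{-1/2}.\tag{11}$$

Write $D=D'\oplus D''$, where $D'$ contains the eigenvalues with $C_0\Delta\lambda_j^2\ge p$. Let $q$ be the dimension of $D''$.

If $q\le p/2$, take $U=\mathrm{Id}$. By (11) the cost is at most $CF^2\le2C\|D'\|_F^2\le2CI^*$.

If $q>p/2$, let $U$ be the identity on the first block and Haar distributed on $SO(q)$ on the second. Put $\Lambda=16D''$. By (11) and invariance of Haar measure,
$$1+\chi^2(M_N\,\|\,P^{\otimes N})=\det\big(\mathrm{Id}-(16D')^2\big)^{-N/2}\ \mathbb E\det(\mathrm{Id}-\Lambda V)^{-N/2}.$$
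For $N\le2\Delta$ we have $N\|\Lambda\|^2\le1024q/C_0$. So Lemma 7 applies when $C_0$ is large, and the cost is at most
$$C\Big(\|D'\|_F^2+\frac{(\operatorname{tr}D'')^2}p+\frac{\Delta\|D''\|_F^4}{p^2}\Big).$$
Now $(\operatorname{tr}D'')^2\le2(\operatorname{tr}D)^2+2p\|D'\|_F^2$. Also $\|D''\|_F^2\le p^2/(C_0\Delta)$, so the last term is at most $\min(F^2,\Delta F^4/p^2)$. The cost is therefore at most $CI_Q(D,C_0\Delta)$.

*The class $\mathcal P_S$.* Consider the two laws $N(0,(\mathrm{Id}\pm D/\kappa)/16)$. Let $P$ mix them with weights $1/2$, and let $Q$ mix them with weights $1/2\pm8\kappa$. The covariance jump is $D$. Revealing the mixture label shows that $\chi^2(Q\|P)\le256\kappa^2$, so the cost is at most $256\kappa^2$. This suffices if $C_0\Delta\kappa^2\ge p$ or $p=1$.

Otherwise choose $\nu\in[0,\kappa]$ with $\kappa^2+(p-1)\nu^2=F^2$. Let each observation be the sum of two independent vectors:

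- one from the mixture pair for the jump $\nu\,\mathrm{Id}$ (the zero vector if $\nu=0$);
- one from the Gaussian pair above for the jump $(\kappa-\nu)e_1e_1^\top$.

The total jump has eigenvalues $\kappa,\nu,\dots,\nu$, so it has the required norms. Costs add under independent products and do not increase under measurable maps. Since $C_0\Delta\kappa^2<p$, the cost is at most
$$C\Big(\nu^2+\frac{\kappa^2}p+\frac{C_0\Delta\kappa^4}{p^2}\Big)\le3C\,\frac{F^2}p=3CI^*.$$
All laws used here are mixtures of centered Gaussians with covariance norm at most $1/4$, so they satisfy (S).

Fix an admissible pair of cost $\gamma=CI^*$.

### Step 2. Proof of (a)

Put $r=n/\Delta\ge3$ and $m=\lfloor r\rfloor-2\ge r/4$. The null law is $P^{\otimes n}$, which has $K=0$. For the alternative, draw $\omega$ and a uniform $j\in\{1,\dots,m\}$. Use $Q_\omega$ on $(j\Delta,(j+1)\Delta]$ and $P$ elsewhere. Each such law lies in $\mathcal P$ and has $K=2$.

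Under the null, the likelihood ratios of the $m$ blocks are independent and have mean one. For small $c$ we have $\Delta\gamma\le(\log r)/100$. The $\chi^2$ divergence of the mixed alternative from the null is then at most
$$\frac{e^{\Delta\gamma}-1}m\le\frac{4(r^{1/100}-1)}r\le0.04.$$
So the total variation distance is at most $0.1$, and one of the two error probabilities is at least $0.45$.

### Step 3. Proof of (b)

We first bound the information in $u\le\Delta$ further observations, given $\Delta$ observations from $Q_\omega$. For an exchangeable sequence with laws $M_N$, put
$$d_N=\mathbb E\,\mathrm{KL}\big(\mathrm{Law}(X_{N+1}\mid X_1,\dots,X_N)\,\big\|\,P\big).$$
By convexity of KL, dropping $X_1$ from the conditioning cannot increase this quantity. Exchangeability then gives $0\le d_{N-1}\le d_N$. By the chain rule and $\mathrm{KL}\le\log(1+\chi^2)$,
$$\mathrm{KL}(M_{\Delta+u}\,\|\,M_\Delta\otimes P^{\otimes u})=\sum_{N=\Delta}^{\Delta+u-1}d_N\le\frac u\Delta\sum_{N=\Delta}^{2\Delta-1}d_N\le\frac u\Delta\,\mathrm{KL}(M_{2\Delta}\,\|\,P^{\otimes2\Delta})\le2u\gamma.\tag{12}$$

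Now form $K/2$ consecutive blocks of length $3\Delta$. For each block $j$, independently draw $\omega_j$ and a fair bit $\zeta_j$. In that block, use $P$ for the first $\Delta$ observations, $Q_{\omega_j}$ for the next $\Delta+2t\zeta_j$, and $P$ for the rest. Use $P$ after the last block, where at least $\Delta$ observations remain. Every resulting law lies in $\mathcal P$ and has $K$ changes.

The Bretagnolle–Huber inequality [14, Lemma 2.6] states that $\int\min(dP_0,dP_1)\ge\frac12e^{-\mathrm{KL}(P_1\|P_0)}$. By (12) with $u=2t$, the Bayes error for $\zeta_j$ from block $j$ is therefore at least $\frac14e^{-4t\gamma}$.

The posterior factorizes over blocks. So any procedure recovers all the bits with probability at most
$$\Big(1-\tfrac14e^{-4t\gamma}\Big)^{K/2}\le\exp\Big(-\frac K8e^{-4t\gamma}\Big).$$
An estimate with $\max_k|\hat\eta_k-\eta_k|<t$ determines every bit. This proves (b). $\square$
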